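\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Wall Slip and Intrinsic Convection \\ in Random Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the first-order term in the mean velocity of a random suspension of rigid spheres in a smooth container, without assuming that the suspension is dilute. This term is a Stokes flow driven by an effective slip at the wall. For settling spheres it is the intrinsic convection predicted by Beenakker and Mazur.
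\end{abstract}

\section{Introduction and Main Results}

We study how the wall of a container affects the mean flow of a suspension of rigid spheres. Let $\cP$ be a stationary point process in $\R^d$, $d\ge2$, such that for some $\rho\in(0,1]$,
\begin{equation}\tag{H1}
|p-p'|\ge 2+2\rho\ \text{ for distinct } p,p'\in\cP,\qquad -\cP \text{ has the same law as }\cP .
\end{equation}
Put $\cI=\bigcup_{p\in\cP}B(p,1)$ and assume that the volume fraction $\phi=\mathbb{P}(0\in\cI)$ is positive. It need not be small. Let $\Omega$ be a bounded $C^\infty$ domain, $\delta$ the signed distance to $\partial\Omega$ (positive inside), and $n=\nabla\delta$ the \emph{inward} unit normal. Fix $h\ge\rho$. After scaling by $\e$, we keep the spheres whose distance to the wall exceeds $h\e$:
$$
\cI_\e=\bigcup\big\{B(\e p,\e):\ p\in\cP,\ \delta(\e p)>(h+1)\e\big\}.
$$
With $Du$ denoting the symmetric gradient, the velocity $u_\e\in H^1(\Omega;\R^d)$ satisfies
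\begin{equation}\label{micro}
\left\{
\begin{aligned}
-\Delta u_\e+\nabla p_\e=F,\quad \dv u_\e&=0 &\quad&\text{in }\Omega\setminus\overline{\cI_\e},\\
Du_\e&=0&&\text{in }\cI_\e,\\
u_\e&=f&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
and each sphere is in equilibrium under the fluid stress and the force density $F+\e^{-1}g$. In weak form,
\begin{equation}\label{weak}
2\int_\Omega Du_\e:D\psi=\int_\Omega F\cdot\psi+\frac1\e\int_{\cI_\e}g\cdot\psi\qquad\text{for all }\psi\in\cH_\e,
\end{equation}
where $\cH_\e$ consists of the divergence-free $\psi\in H^1_0(\Omega;\R^d)$ with $D\psi=0$ in $\cI_\e$. The data $F$ and $f$ are smooth and deterministic, $\int_{\partial\Omega}f\cdot n=0$, and $g\in\R^d$ represents gravity. In these units an isolated sphere settles with a speed of order $\e$.

The homogenized problem is
\begin{equation}\label{hom}
-\dv(2\bar B Du_0)+\nabla p_0=F,\quad \dv u_0=0\ \text{ in }\Omega,\qquad u_0=f\ \text{ on }\partial\Omega,
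\end{equation}
where $\bar B$ is the effective viscosity.We use two hypotheses on the whole-space correctors, stated in Section 2.1. Hypothesis (H2) says that the viscosity corrector and its flux corrector are stationary. Hypothesis (H3) says that the mean square of the sedimentation corrector grows at most like $|y|^{1+o(1)}$. Both hold for periodic arrays with a uniformly random offset. By work of Duerinckx and Gloria \cite{DG2,DG3}, both also hold for $d\ge3$ for standard mixing models, such as the hard-core Poisson and random parking processes (see Remark \ref{examples}). Our main result is the following.

\begin{theorem}\label{main}
Assume (H1) and (H2), and also (H3) if $g\neq0$. For each unit vector $n$ there are linear maps $M(n)$, from trace-free symmetric matrices to $n^\perp$, and $N(n)$, from $\R^d$ to $n^\perp$, with the following properties. They are continuous in $n$ and depend only on $h$ and the law of $\cP$. For every bounded $C^\infty$ domain $\Omega$ and all data as above,
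\begin{equation}\label{expansion}
\lim_{\e\to0}\ \e^{-1}\|\E u_\e-u_0-\e u_1\|_{L^2(\Omega)}=0,
\end{equation}
where $u_1$ is the solution, in the sense of (\ref{veryweak}), of
\begin{equation}\label{first}
\left\{
\begin{aligned}
&-\dv(2\bar B Du_1)+\nabla p_1=0,\quad \dv u_1=0&\quad&\text{in }\Omega,\\
&u_1=M(n)Du_0+N(n)g&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
\end{theorem}

The term $M(n)Du_0$ is the apparent slip of a sheared suspension. The term $N(n)g$ drives a circulation even if $F=0$ and $f=0$, and this circulation has the same order as the settling speed. The next theorem describes the motion of the spheres in that case.

\begin{theorem}\label{settle}
Assume (H1)--(H3) and let $F=0$, $f=0$. Then
$$
\frac{1}{\e\phi}\,\E\big[1_{\cI_\e}u_\e\big]\to Kg+u_1\qquad\text{in }\mathcal{D}'(\Omega),
$$
where the constant matrix $K$, given by (\ref{K}), depends on neither $\Omega$ nor $h$.
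\end{theorem}

Thus the mean velocity of the spheres relative to the mixture is independent of the container, while their mean velocity relative to the wall contains the container-dependent term $u_1$. Our last theorem shows that both slip terms are really present, at every volume fraction, once $h$ is large. Let $P_n=I-n\otimes n$.

\begin{theorem}\label{thick}
Under the assumptions of Theorem \ref{main}, for $h\ge1$,
\begin{equation}\label{asym}
\begin{aligned}
|M(n)E-2hP_n(\bar BE-E)n|&\le Ch^{1/2}|E|,\\
|N(n)g+\tfrac12\phi h^2P_ng|&\le Ch^{3/2}|g|,
\end{aligned}
\end{equation}
with $C$ independent of $h$. If the law of $\cP$ is invariant under $O(d)$, then $\bar B$ is a scalar $\bar\mu\ge1+\phi$, and for every $h\ge\rho$ there are numbers $\lambda,\beta$ such that
$$
M(n)E=2\lambda P_nEn,\qquad N(n)g=-\beta P_ng .
$$
In this case $\lambda=(\bar\mu-1)h+O(h^{1/2})$ and $\beta=\frac12\phi h^2+O(h^{3/2})$ as $h\to\infty$.
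\end{theorem}

For an isotropic suspension settling in the unit ball of $\R^3$, the solution of (\ref{first}) is the vortex $u_1=\beta\{(1-2|x|^2)g+(g\cdot x)x\}$. When $\beta>0$ the mixture sinks at the center and rises along the wall. We do not obtain a rate in (\ref{expansion}), and we do not determine the signs of $\lambda$ and $\beta$ for small $h$.

We now review earlier work. Batchelor \cite{Ba} computed the mean settling speed in an unbounded dilute suspension. Beenakker and Mazur \cite{BM} asked whether sedimentation depends on the shape of the container. By a formal dilute calculation they found that a homogeneous suspension circulates in its vessel. This \emph{intrinsic convection} was later traced to the particle-free layer at the wall and described by a slip velocity \cite{GM,BFAH}. The same layer is the usual explanation of apparent slip in rheometry \cite{Bar}. The leading terms in (\ref{asym}) are those of this two-layer picture.

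On the rigorous side, Duerinckx and Gloria proved convergence to the homogenized problem in \cite{DG1}, and in \cite{DG3} with gravity scaled as in (\ref{weak}). The limit does not contain $g$. For $g=0$ and $d\ge3$ they obtained in \cite{DG2} a two-scale expansion in bounded domains with error $O(\sqrt\e)$ in $H^1$, which does not resolve terms of order $\e$. Hillairet and H\"ofer \cite{HH} studied boundary effects on the mean settling speed for dilute, well-separated configurations. Slip laws have been justified for \emph{fixed} obstacles, namely rough walls \cite{BG} and porous beds \cite{JM,Do}. For elliptic systems without constraints, boundary layers were analyzed in \cite{GVM} in the periodic case and in \cite{BFJR} in the random case. To our knowledge, neither the wall law in (\ref{first}) nor the convergence of $\e^{-1}\E u_\e$ for settling spheres was known at a fixed volume fraction.

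Our starting point is the method by which Gu \cite{Gu}, extending work of Suslina \cite{Su}, obtained the $O(\e)$ rate for periodic Stokes systems. One writes the oscillating stress, pressure included, as the divergence of a skew-symmetric dual corrector, and cuts off the expansion in an $\e$-layer at the boundary. This leaves a residual of size $\sqrt\e$. Doing the same for the dual problem expresses the error through a product of two such residuals. We compute the limit of this product instead of only estimating it.

There are two new difficulties. First, for $d=3$ the sedimentation corrector is not expected to be stationary: the fluctuations of $\e^{-1}u_\e$ are predicted to grow like $\e^{-1/2}$ \cite{CL}. So this corrector cannot be cut off at the wall. We smooth it at a scale comparable to the distance to the wall. The energy of the resulting residual may exceed $\e$ by a divergent factor, but a weighted estimate with a small exponent absorbs the loss. Second, the constraints make the boundary layer nonlocal. We localize it by penalizing them and adding a zero-order term, the latter being a standard device in stochastic homogenization.

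Section 2 contains the hypotheses, the smoothing estimates and the duality identity. In Section 3 we prove that $\E u_\e-u_0=O(\e)$ in $L^2$. In Section 4 we find the limit of the boundary layer, and in Section 5 we prove the three theorems.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\xi^s$ for the symmetric part of a matrix, $v^\e(x)=v(x/\e)$, and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$. The parameter $\e$ is always small enough. Constants may depend on $h$, $\Omega$ and the law of $\cP$. They do not depend on $\e$ and are uniform under rotations of $\Omega$. Further dependence is shown by subscripts.

\section{Preliminaries}

\subsection{Correctors and the homogenized system}

A field $v(\cP,y)$ is \emph{stationary} if $v(\cP,y+z)=v(\cP-z,y)$. We use the conventions $(\nabla u)_{ij}=\partial_ju_i$, $(\dv J)_i=\partial_jJ_{ij}$ and $(\dv\Phi)_{ij}=\partial_k\Phi_{ijk}$. Define an orthogonal projection $\Pi(y)$ on matrices by
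$$
\Pi(y)\xi=\xi^s\quad\text{if }y\in\cI,\qquad \Pi(y)\xi=d^{-1}(\tr\xi)I\quad\text{if }y\notin\cI .
$$
Then $\Pi\nabla u=0$ means that $u$ is divergence-free and rigid on each sphere. Define $\Pi_\e(x)$ in the same way from $\cI_\e$.

\medskip
\noindent{\bf (H2)} For each trace-free symmetric $E$ there are stationary fields $\chi_E$, $J_E$, $\Phi_E$, linear in $E$, such that $\chi_E,\nabla\chi_E,J_E,\Phi_E$ have finite second moments and
\begin{equation}\label{H2}
\begin{gathered}
\Pi(E+\nabla\chi_E)=0,\qquad (I-\Pi)(J_E-2E-2D\chi_E)=0,\\
J_E-\E J_E=\dv\Phi_E,\qquad \Phi_{E,ijk}=-\Phi_{E,ikj}.
\end{gathered}
\end{equation}

\noindent{\bf (H3)} For each $g\in\R^d$ there are fields $U=U_g$ and $T=T_g$, linear in $g$, such that $\nabla U$ and $T$ are stationary with finite second moments, $\E\nabla U=0$, $\int_{B(0,1)}U=0$,
\begin{equation}\label{H3}
\Pi\nabla U=0,\qquad (I-\Pi)(T-2DU)=0,\qquad -\dv T=(1_\cI-\phi)g,
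\end{equation}
and, for every $\alpha>0$,
\begin{equation}\label{growth}
\E\int_{B(y,1)}|U|^2\le C_\alpha(1+|y|)^{1+\alpha}|g|^2 .
\end{equation}

Here $J_E$ and $T$ are the fluid stresses, pressure included, extended symmetrically into the spheres. If $g=0$ we put $U=0$, $T=0$. The matrix in Theorem \ref{settle} is defined by
\begin{equation}\label{K}
g'\cdot Kg=2\phi^{-1}\E[DU_g:DU_{g'}].
\end{equation}

\begin{remark}\label{examples}
\rm For a lattice with a uniformly random offset, (H2) and (H3) follow by solving the cell problems on the torus and setting $\Phi_{ijk}=\Delta^{-1}(\partial_kJ_{ij}-\partial_jJ_{ik})$.

For random suspensions we quote the following. Let $d\ge3$ and suppose that every random variable $X(\cP)$ satisfies
$$
\operatorname{Var}X\le\E\int_0^\infty\!\!\int_{\R^d}\big(\operatorname{osc}_{B(y,t)}X\big)^2dy\,(1+t)^{-d}\pi(t)\,dt,
$$
where $\pi$ decays faster than any power and $\operatorname{osc}_B$ is the oscillation under changes of the configuration in $B$. Then \cite{DG2} constructs $\chi_E,J_E,\Phi_E$ with $J_E,\nabla\chi_E,\nabla\Phi_E$ stationary and square integrable, and with the increments of $\chi_E,\Phi_E$ locally bounded in mean square, uniformly in space. Subtracting averages over large balls and taking a weak limit gives stationary versions. Under the same inequality for stabilizing periodic approximations of $\cP$, \cite{DG3} constructs $U$ and its stationary pressure. It bounds the left side of (\ref{growth}) by $C(1+|y|)$ for $d=3$, by $C\log(2+|y|)$ for $d=4$, and by $C$ for $d\ge5$. The hard-core Poisson and random parking processes are examples in both papers.

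The balance of forces and torques allows the stresses to be extended symmetrically into each sphere. Changing the extension of $J_E$ changes $\Phi_E$ only by a square-integrable stationary field supported in $\cI$.
\end{remark}

We normalize the correctors as follows. Subtracting a constant multiple of $I$ from $J_E$, we may assume that $\tr\E J_E=0$, and we set $2\bar BE=\E J_E$. For a trace-free matrix $\xi$ we write $\chi_\xi,J_\xi,\Phi_\xi,\bar B\xi$ for the objects associated with $\xi^s$. By (H1), the fields $(-\chi,J,-\Phi)$ evaluated at $(-\cP,-y)$ also satisfy (H2). Averaging the two choices, we may assume that
\begin{equation}\label{parity}
\chi,\Phi\text{ are odd and }\nabla\chi,J,\Pi\text{ are even under }(\cP,y)\mapsto(-\cP,-y).
\end{equation}
An odd integrable stationary field has mean zero. In particular $\E\chi=0$.

Since $\dv J_E=0$, stationarity gives $\E[J_E:\nabla\chi_{E'}]=0$. Hence, by (\ref{H2}),
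$$
E':\bar BE=\E\big[(E'+D\chi_{E'}):(E+D\chi_E)\big].
$$
So $\bar B$ is symmetric, and $E:\bar BE\ge(1+\phi)|E|^2$ because $D\chi_E=-E$ in $\cI$. It follows that
$$
A(n)\tau=2P_n\bar B(\tau\otimes n)n
$$
defines a symmetric map on $n^\perp$ with $A(n)\ge1+\phi$.

For $G\in L^2(\Omega;\R^d)$, let $(v_0,q_0)$ solve (\ref{hom}) with $F=G$ and $f=0$. On divergence-free fields the operator in (\ref{hom}) equals $-\Delta-\dv(2(\bar B-I)D\,\cdot)$. So the regularity theory for Stokes systems with constant coefficients \cite{GiM} gives
\begin{equation}\label{reg}
\|v_0\|_{H^1(\Omega)}\le C\|G\|_{H^{-1}(\Omega)},\qquad \|v_0\|_{H^2(\Omega)}\le C\|G\|,
\end{equation}
and smooth data give smooth solutions. On $\partial\Omega$ we have $\nabla v_0=\partial_nv_0\otimes n$, with $\partial_nv_0$ tangential. The solution of (\ref{first}) with tangential boundary values $b\in L^2(\partial\Omega;\R^d)$ is defined by Green's formula:
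\begin{equation}\label{veryweak}
\int_\Omega G\cdot u_1=\int_{\partial\Omega}b\cdot A(n)\partial_nv_0\,dS\qquad\text{for all }G\in L^2(\Omega;\R^d).
\end{equation}

\subsection{Smoothing at large scales}

Fix $\varrho\in C_0^\infty(B(0,1))$ with integral one and put
$$
U_R(y)=\int U(y+Rz)\varrho(z)\,dz,\qquad R\ge1 .
$$

\begin{lemma}\label{smooth}
We have $\E U=\E U_R=0$ and $\dv U_R=0$. The fields $U-U_R$, $\nabla U_R$ and $\partial_RU_R$ are stationary with finite second moments, and for every $\alpha>0$,
$$
\E|\nabla U_R|^2+\E|\partial_RU_R|^2\le C_\alpha R^{\alpha-1}|g|^2 .
$$
\end{lemma}

\begin{proof}
The function $\E U$ has zero gradient and zero average on $B(0,1)$, so it vanishes. Also $\dv U=0$ by (\ref{H3}). The three fields are averages of translates of $\nabla U$, hence stationary and square integrable. At $y=0$, the last two have the form $R^{-1}\int U(Rz)\varrho_1(z)\,dz$ with $\varrho_1\in C_0^\infty(B(0,1))$. Now apply (\ref{growth}).
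\end{proof}

\subsection{Weighted estimates and duality}

The results of this subsection are deterministic, and their constants do not depend on $h$ or on the configuration. Put
$$
a(u,\psi)=2\int_\Omega Du:D\psi,\qquad \omega_\alpha=(1+\delta/\e)^\alpha .
$$
For $\psi\in H^1_0(\Omega;\R^d)$ we have $\|\nabla\psi\|^2\le a(\psi,\psi)\le2\|\nabla\psi\|^2$. Since $|\nabla\omega_\alpha|\le|\alpha|\omega_\alpha/\delta$, Hardy's inequality gives
\begin{equation}\label{hardy}
\|\psi\otimes\nabla\omega_\alpha\|\le C|\alpha|\,\|\nabla(\omega_\alpha\psi)\|.
\end{equation}
Thus $\|\omega_\alpha\nabla\psi\|$ and $\|\nabla(\omega_\alpha\psi)\|$ are comparable for small $|\alpha|$. For a symmetric map $\mathbb{A}$ on matrices and a Lipschitz function $\omega$, we also have
\begin{equation}\label{conj}
\mathbb{A}\nabla(\omega\psi):\nabla(\omega\psi)=\mathbb{A}\nabla\psi:\nabla(\omega^2\psi)+\mathbb{A}(\psi\otimes\nabla\omega):(\psi\otimes\nabla\omega).
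\end{equation}

\begin{lemma}\label{lift}
Let $|\alpha|\le1/4$ and $V\in H^1(\Omega;\R^d)$ with $\int_\Omega\dv V=0$. There is $V^\sharp\in H^1_0(\Omega;\R^d)$ such that
$$
\Pi_\e\nabla V^\sharp=\Pi_\e\nabla V,\qquad \|\omega_\alpha\nabla V^\sharp\|\le C\|\omega_\alpha\Pi_\e\nabla V\| .
$$
\end{lemma}

\begin{proof}
Let $B_j$ be the spheres of $\cI_\e$ and $B_j^+$ the concentric balls of radius $(1+\rho)\e$. These balls are disjoint and lie in $\Omega$, and $\omega_\alpha$ is comparable to a constant on each. By Korn's inequality and extension, there is $z_j\in H^1_0(B_j^+)$ such that $V-z_j$ is rigid on $B_j$ and $\|\nabla z_j\|\le C\|DV\|_{L^2(B_j)}$. The function $w=\dv(V-\sum z_j)$ vanishes on $\cI_\e$, has mean zero, and satisfies $\|\omega_\alpha w\|\le C\|\omega_\alpha\Pi_\e\nabla V\|$.

The weights $(1+|\delta|/\e)^{2\alpha}$ belong to $A_2$ uniformly in $\e$ and $\alpha$. By the solvability of the divergence equation with Muckenhoupt weights \cite{DRS}, there is $X\in H^1_0(\Omega;\R^d)$ with $\dv X=w$ and $\|\omega_\alpha\nabla X\|\le C\|\omega_\alpha w\|$.

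On $B_j$ the field $X$ minus its average is divergence-free. Extend it to $B_j^+$ with zero boundary values and correct the divergence in the annulus. This gives a divergence-free extension $y_j\in H^1_0(B_j^+)$ with $\|\nabla y_j\|\le C\|\nabla X\|_{L^2(B_j)}$. Take $V^\sharp=X+\sum(z_j-y_j)$. Then $V-V^\sharp$ is divergence-free and rigid on each $B_j$.
\end{proof}

Lemma \ref{lift} and the Lax--Milgram theorem show that (\ref{micro})--(\ref{weak}) has a unique solution.

A \emph{residual} is a pair $\cR=(\gamma,\Lambda)$, where $\gamma=\Pi_\e\gamma\in L^2$ and $\Lambda\in H^{-1}(\Omega;\R^d)$. We call it \emph{compatible} if $\gamma=\Pi_\e\nabla V$ for some $V$ as in Lemma \ref{lift}. Put
$$
\tn{\cR}_\alpha=\|\omega_\alpha\gamma\|+\sup\big\{\Lambda(\psi):\ \psi\in H^1_0,\ \|\omega_{-\alpha}\nabla\psi\|\le1\big\}.
$$

\begin{lemma}\label{energy}
There is $\alpha_0\in(0,1/4]$ with the following property. If $\cR$ is compatible and $|\alpha|\le\alpha_0$, then there are a unique $w\in H^1_0$ and some $\nu=\Pi_\e\nu\in L^2$ such that
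\begin{equation}\label{saddle}
\Pi_\e\nabla w=-\gamma,\qquad a(w,\psi)+\int_\Omega\nu:\nabla\psi=\Lambda(\psi)\quad\text{for all }\psi\in H^1_0,
\end{equation}
and $\|\omega_\alpha\nabla w\|+\|\omega_\alpha\nu\|\le C\tn{\cR}_\alpha$.
\end{lemma}

\begin{proof}
There is a unique $w\in-V^\sharp+\cH_\e$ with $a(w,\cdot)=\Lambda$ on $\cH_\e$. Write $\omega=\omega_\alpha$, $X=\|\nabla(\omega w)\|$ and $Z=\tn{\cR}_\alpha$. Apply Lemma \ref{lift} to $\omega^2w$ with the exponent $-\alpha$. By (\ref{hardy}),
$$
\|\omega^{-1}\nabla(\omega^2w)^\sharp\|\le C(Z+|\alpha|X).
$$
Test with $\omega^2w-(\omega^2w)^\sharp\in\cH_\e$ and use (\ref{conj}). We obtain
$$
X^2\le a(w,\omega^2w)+C\alpha^2X^2\le CZ(X+Z)+C|\alpha|X^2 .
$$
So $X\le CZ$ for small $|\alpha|$. The functional $\Lambda-a(w,\cdot)$ vanishes on $\cH_\e$ and therefore takes the same value at $\psi$ and at $\psi^\sharp$. Hence it is bounded by $CZ\|\omega^{-1}\Pi_\e\nabla\psi\|$, and the Hahn--Banach theorem gives $\nu$.
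\end{proof}

For compatible $\cR$ and $\cR'=(\gamma',\Lambda')$ define
$$
\cB(\cR,\cR')=\Lambda'(w)-\int_\Omega\nu:\gamma' .
$$
This does not depend on the choice of $\nu$, since $\gamma'=\Pi_\e\nabla\psi$ for some $\psi\in H^1_0$. By Lemma \ref{energy},
\begin{equation}\label{Bbound}
|\cB(\cR,\cR')|\le C\tn{\cR}_{-\alpha}\tn{\cR'}_{\alpha},\qquad 0\le\alpha\le\alpha_0 .
\end{equation}

Suppose that $\Pi_\e\nabla u=0$ and $a(u,\cdot)=\ell$ on $\cH_\e$, where $\ell\in H^{-1}$. An \emph{approximate solution} is a pair $(V,\mu)$ with $V-u\in H^1_0$ and $\mu=\Pi_\e\mu\in L^2$. Its residual is
$$
\gamma=\Pi_\e\nabla V,\qquad \Lambda(\psi)=\ell(\psi)-\int_\Omega(2DV+\mu):\nabla\psi .
$$
This residual is compatible, and the corresponding solution of (\ref{saddle}) is $w=u-V$.

\begin{lemma}\label{duality}
Let $(V,\mu)$ be as above. Let $(V',\mu')$ be an approximate solution, with residual $\cR'$, of the problem with zero boundary values and $\ell'(\psi)=\int_\Omega G\cdot\psi$. Then
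\begin{equation}\label{dual}
\int_\Omega G\cdot(u-V)=\Lambda(V')-\int_\Omega\mu':\gamma+\cB(\cR,\cR').
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\Lambda'$, the left side equals $\Lambda'(w)+a(V',w)+\int\mu':\nabla w$. By (\ref{saddle}), $\int\mu':\nabla w=-\int\mu':\gamma$ and $a(w,V')=\Lambda(V')-\int\nu:\gamma'$.
\end{proof}

\section{Convergence rates for $\E u_\e$ in $L^2$}

By linearity we assume that $\|u_0\|_{C^2(\overline\Omega)}+|g|\le1$. Fix $H\ge1$ and write
$$
u_\e=u^{\rm I}+u^{\rm II}.
$$
Here $u^{\rm I}$ solves (\ref{micro})--(\ref{weak}) with boundary values $f+\e U_H^\e$, and $u^{\rm II}$ solves it with no forces and boundary values $-\e U_H^\e$. The flux conditions hold because $\dv U_H=0$.

Put $L=h+2$. The sets $\cI_\e$ and $\e\cI$ agree in $\Omega\setminus\Omega_{L\e}$, and $\cI_\e$ does not meet $\Omega_{h\e}$. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Set $\theta_\e=\theta(\delta/\e-h)$ and $\dot\theta_\e=\theta'(\delta/\e-h)$. With $\xi=\nabla u_0$, $\widetilde U=U-U_H$ and $\chi_\xi^\e(x)=\chi_{\xi(x)}(x/\e)$, we approximate the velocity and the stress of $u^{\rm I}$ by
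\begin{equation}\label{ansatz}
\begin{aligned}
V&=u_0+\e U_H^\e+\e\theta_\e\big(\chi^\e_\xi+\widetilde U^\e\big),\\
\Sigma&=2\bar B\xi-p_0I+\e\dv\big(\theta_\e\Phi^\e_\xi\big)+T^\e .
\end{aligned}
\end{equation}
Note that $\E V=u_0$. The field $\dv(\theta_\e\Phi_\xi^\e)$ is in $L^2$, has compact support in $\Omega$, and is divergence-free by skew symmetry. Hence
\begin{equation}\label{skew}
\int_\Omega\dv(\theta_\e\Phi_\xi^\e):\nabla\psi=0\qquad\text{for all }\psi\in H^1(\Omega;\R^d).
\end{equation}

On $\cH_\e$, the right side of (\ref{weak}) equals $\ell(\psi)=\int_\Omega(F+\e^{-1}(1_{\cI_\e}-\phi)g)\cdot\psi$. Put
$$
\mu=\Pi_\e(\Sigma-2DV),\qquad r=(I-\Pi_\e)(\Sigma-2DV),\qquad k=(1_{\cI_\e}-1_{\e\cI})g .
$$
By (\ref{hom}), (\ref{H3}) and (\ref{skew}), the residual $\cR$ of $(V,\mu)$ is
$$
\gamma=\Pi_\e\nabla V,\qquad \Lambda(\psi)=\int_\Omega r:\nabla\psi+\frac1\e\int_\Omega k\cdot\psi .
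$$
The parts of $\nabla V$ and $\Sigma+p_0I$ that do not contain $\nabla\xi$ are
\begin{equation}\label{principal}
\begin{aligned}
e&=\xi+(\nabla U_H)^\e+\theta_\e(\nabla\chi_\xi+\nabla\widetilde U)^\e+\dot\theta_\e(\chi_\xi+\widetilde U)^\e\otimes n,\\
\sigma&=2\bar B\xi+T^\e+\theta_\e(J^\e_\xi-2\bar B\xi)+\dot\theta_\e\Phi^\e_\xi n,
\end{aligned}
\end{equation}
where $\nabla\chi_\xi$ is the gradient in $y$ with $\xi$ frozen. Set
$$
\gamma_0=\Pi_\e e,\qquad r_0=(I-\Pi_\e)(\sigma-2e^s),\qquad m=\Pi_\e(\sigma-2e^s),
$$
and $\gamma_1=\gamma-\gamma_0$, $r_1=r-r_0$. By (\ref{H2}) and (\ref{H3}), the fields $\gamma_0$, $r_0$ and $k$ vanish outside $\Omega_{L\e}$.

Let $Y=1+|\chi|+|\nabla\chi|+|J|+|\Phi|$. Let $Y_H$ be the sum of $Y$ and the norms of $\widetilde U$, $\nabla U$, $\nabla U_H$, $T$ as linear maps of $g$. Both are stationary with finite second moments, and
\begin{equation}\label{pointwise}
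\begin{gathered}
|e|+|\sigma|+|k|\le CY_H^\e(|\xi|+|g|),\\
|\gamma_1|+|r_1|+|\nabla V-e|+|\mu-m+p_0I|\le C\e Y^\e|\nabla\xi| .
\end{gathered}
\end{equation}
For $\psi\in H^1_0$ we have $\|\psi\|_{L^2(\Omega_{L\e})}\le CL\e\|\nabla\psi\|_{L^2(\Omega_{L\e})}$. Therefore
\begin{equation}\label{primal}
\E\tn{\cR}_0^2\le C_H\e\big(L\|\xi\|_\infty^2+L^3|g|^2\big)+C\e^2,
\end{equation}
with constants independent of $h$.

Now let $G$ be smooth and deterministic. A prime will denote the objects above with $(u_0,p_0,g)$ replaced by $(v_0,q_0,0)$. Thus $\xi'=\nabla v_0$ and $k'=0$, and the first bound in (\ref{pointwise}) holds for the primed objects with $Y$ in place of $Y_H$. Put
$$
[G]_\e^2=\|v_0\|_{H^1(\Omega)}\|v_0\|_{H^2(\Omega)}+\e^{1/2}\|v_0\|_{H^2(\Omega)}^2 .
$$
The inequality $\int_{\Omega_t}|v|^2\le Ct\|v\|\,\|v\|_{H^1(\Omega)}$ (see \cite[Section 3]{Gu}) gives
\begin{equation}\label{layer}
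\|\xi'\|^2_{L^2(\Omega_{L\e})}\le CL\e[G]_\e^2 .
\end{equation}
Since $\xi'$ is deterministic, (\ref{pointwise}) and (\ref{layer}) imply, for $0\le\alpha\le1/4$,
\begin{equation}\label{dualsize}
\E\big(\|\omega_\alpha r'\|^2+\|\omega_\alpha\gamma'\|^2\big)\le CL^{1+2\alpha}\e[G]_\e^2,
\end{equation}
again with $C$ independent of $h$. Here the expectation does the work of the Steklov operator in \cite{Gu}, as in the shift method of \cite{ZP}.

\begin{lemma}\label{far}
With $C$ independent of $h$ and $H$,
$$
\Big|\E\int_\Omega G\cdot u^{\rm II}\Big|\le CL\,\e H^{-\alpha_0/2}|g|\,[G]_\e .
$$
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_0$ and define
$$
\cE(x)=\e U_{R(x)}(x/\e),\qquad R(x)=H+\delta(x)/\e .
$$
Then $\cE=\e U_H^\e$ on $\partial\Omega$ and $\E\cE=0$. By Lemma \ref{smooth},
\begin{equation}\label{gradE}
\E|\nabla\cE(x)|^2\le C\big(H+\delta(x)/\e\big)^{\alpha-1}|g|^2 .
\end{equation}
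Since $|\Omega_t|\le Ct$, it follows that
\begin{equation}\label{weightE}
\E\|\omega_{-\alpha}\nabla\cE\|^2\le C\e|g|^2\int_0^\infty(1+t)^{-2\alpha}(H+t)^{\alpha-1}dt\le C\e H^{-\alpha}|g|^2 .
\end{equation}
The pair $(-\cE,0)$ is an approximate solution for $u^{\rm II}$. Its residual is $\cR^{\rm II}=(-\Pi_\e\nabla\cE,\,a(\cE,\cdot))$, and $\tn{\cR^{\rm II}}_{-\alpha}\le C\|\omega_{-\alpha}\nabla\cE\|$. Since $2DV'+\mu'=\Sigma'-r'$, Lemma \ref{duality} and (\ref{skew}) give
$$
\int_\Omega G\cdot(u^{\rm II}+\cE)=\int_\Omega(2\bar B\xi'-q_0I):\nabla\cE-\int_\Omega r':\nabla\cE+\cB(\cR^{\rm II},\cR').
$$
The integral of $G\cdot\cE$ and the first term on the right have mean zero. By (\ref{Bbound}), the last two terms are bounded by $C\|\omega_{-\alpha}\nabla\cE\|(\|\omega_\alpha r'\|+\|\omega_\alpha\gamma'\|)$. Now use (\ref{dualsize}) and (\ref{weightE}).
\end{proof}

\begin{lemma}\label{near}
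Let $W_0=r_0:e'-m':\gamma_0+\e^{-1}k\cdot V'$, which vanishes outside $\Omega_{L\e}$. Then
$$
\Big|\E\int_\Omega G\cdot(u^{\rm I}-u_0)-\E\int_\Omega W_0-\E\,\cB(\cR,\cR')\Big|\le C_H\e^{3/2}\|v_0\|_{H^2(\Omega)} .
$$
\end{lemma}

\begin{proof}
Take expectations in (\ref{dual}) and use $\E V=u_0$. The pressure $q_0$ contributes
$$
\E\int_\Omega q_0\tr\gamma=\int_\Omega q_0\dv\E V=0 .
$$
By (\ref{pointwise}), replacing $\nabla V'$ by $e'$ and $\mu'+q_0I$ by $m'$ costs at most $C_H\e^{3/2}\|v_0\|_{H^2}$. It remains to consider $r_1:e'-m':\gamma_1$. Its integral over $\Omega_{L\e}$ has expectation at most $C\e\int_{\Omega_{L\e}}|\xi'|\le C\e^{3/2}\|v_0\|_{H^1}$ in absolute value. Outside $\Omega_{L\e}$, the fields $r_1,\gamma_1$ are linear in $\chi,\Phi$ with even coefficients, while $e',m'$ are even. By (\ref{parity}) the expectation vanishes at each such point.
\end{proof}

\begin{prop}\label{rate}
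For every $G\in L^2(\Omega;\R^d)$,
$$
\Big|\int_\Omega G\cdot(\E u_\e-u_0)\Big|\le C\e\Big(\|G\|_{H^{-1}(\Omega)}^{1/2}\|G\|^{1/2}+\e^{1/4}\|G\|\Big).
$$
In particular, $\|\E u_\e-u_0\|\le C\e$.
\end{prop}

\begin{proof}
Let $H=1$ and let $G$ be smooth. We have $\e^{-1}|V'|\le\e^{-1}|v_0|+CY^\e|\xi'|$. So (\ref{pointwise}) and (\ref{layer}) give $\E\int|W_0|\le C\e[G]_\e$. By (\ref{Bbound}) with $\alpha=0$, (\ref{primal}) and (\ref{dualsize}), also $\E|\cB(\cR,\cR')|\le C\e[G]_\e$. Combine this with Lemmas \ref{far} and \ref{near} and with (\ref{reg}). The general case follows by density.
\end{proof}

\section{Convergence of the boundary layer}

Let $\kappa\ge1$ and $0\le\eta\le1$. For any residual $\cR$, compatible or not, let $z\in H^1_0(\Omega;\R^d)$ solve
\begin{equation}\label{penal}
a(z,\psi)+\kappa\int_\Omega(\Pi_\e\nabla z+\gamma):\nabla\psi+\frac{\eta^2}{\e^2}\int_\Omega z\cdot\psi=\Lambda(\psi)
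\end{equation}
for all $\psi\in H^1_0$. Define
$$
\cB_{\kappa,\eta}(\cR,\cR')=\Lambda'(z)-\kappa\int_\Omega(\Pi_\e\nabla z+\gamma):\gamma' .
$$
This form is bilinear and is bounded by $C_\kappa\tn{\cR}_0\tn{\cR'}_0$. Let $\cR_0$ and $\cR_0'$ be the residuals of Section 3 with $(\gamma,r)$ replaced by $(\gamma_0,r_0)$ and $(\gamma',r')$ by $(\gamma_0',r_0')$. They are supported in the closure of $\Omega_{L\e}$.

\begin{lemma}\label{regularize}
For each $\kappa$ there is $\alpha_\kappa>0$ such that
\begin{align}
|\cB(\cR,\cR')-\cB_{\kappa,0}(\cR,\cR')|&\le C\kappa^{-1/2}\tn{\cR}_0\tn{\cR'}_0,\label{step1}\\
|\cB_{\kappa,0}(\cR_0,\cR_0')-\cB_{\kappa,\eta}(\cR_0,\cR_0')|&\le C_\kappa\eta^{\alpha_\kappa/2}Z\,\tn{\cR_0'}_0,\label{step2}
\end{align}
where $\cR,\cR'$ are compatible and $Z=\|\gamma_0\|+\|r_0\|+\|k\|$.
\end{lemma}

\begin{proof}
Let $(w,\nu)$ be given by Lemma \ref{energy} with $\alpha=0$, and let $z$ solve (\ref{penal}) with $\eta=0$. Put $\nu_\kappa=\kappa\Pi_\e\nabla(z-w)$. Subtracting the equations gives
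\begin{equation}\label{diff}
a(z-w,\psi)+\int_\Omega(\nu_\kappa-\nu):\nabla\psi=0\qquad\text{for all }\psi\in H^1_0 .
\end{equation}
The choice $\psi=z-w$ yields
$$
\|\nabla(z-w)\|^2\le\kappa^{-1}\int_\Omega(\nu-\nu_\kappa):\nu_\kappa\le\kappa^{-1}\|\nu\|^2 .
$$
By Lemma \ref{lift}, $\gamma'=\Pi_\e\nabla\psi$ for some $\psi\in H^1_0$ with $\|\nabla\psi\|\le C\|\gamma'\|$. For this $\psi$, (\ref{diff}) gives $|\int(\nu_\kappa-\nu):\gamma'|\le C\|\nabla(z-w)\|\,\|\gamma'\|$. This proves (\ref{step1}).

Next let $z_\eta$ solve (\ref{penal}) with residual $\cR_0$, and let $a_\kappa$ be the form with coefficients $\mathbb{A}\xi=2\xi^s+\kappa\Pi_\e\xi$. Test the equation for $z_0$ with $\omega_\alpha^2z_0$. Since $\omega_\alpha\le C$ on $\Omega_{L\e}$, (\ref{hardy}) and (\ref{conj}) give
$$
\|\nabla(\omega_\alpha z_0)\|^2\le C_\kappa Z\|\nabla(\omega_\alpha z_0)\|+C\kappa\alpha^2\|\nabla(\omega_\alpha z_0)\|^2 .
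$$
So $\|\nabla(\omega_\alpha z_0)\|\le C_\kappa Z$ for a small $\alpha=\alpha_\kappa\in(0,1/4]$. The function $z_\eta$ minimizes
$$
a_\kappa(z_0-\psi,z_0-\psi)+\eta^2\e^{-2}\|\psi\|^2 ,\qquad \psi\in H^1_0 .
$$
Take $\psi=\zeta z_0$, where $\zeta=1$ on $\Omega_{t\e}$, $\zeta=0$ outside $\Omega_{2t\e}$ and $|\nabla\zeta|\le C/(t\e)$. Hardy's inequality gives
$$
\|\nabla(z_0-z_\eta)\|^2\le C_\kappa(t^{-2\alpha}+\eta^2t^2)Z^2 .
$$
The choice $t=\eta^{-1/2}$ proves (\ref{step2}).
\end{proof}

Now fix $H$, $\kappa$ and $\eta>0$, and let $z$ solve (\ref{penal}) with residual $\cR_0$. Then
\begin{equation}\label{W}
\begin{gathered}
\int_\Omega W_0+\cB_{\kappa,\eta}(\cR_0,\cR_0')=\int_\Omega W,\\
W=W_0+r_0':\nabla z-\kappa(\Pi_\e\nabla z+\gamma_0):\gamma_0' .
\end{gathered}
\end{equation}
The function $W$ vanishes outside $\Omega_{L\e}$, and we extend it by zero to $\R^d$.

The same formulas make sense for $\e=1$, $\Omega=\{y\cdot n>0\}$, $u_0=\xi y$ and $v_0=(y\cdot n)\tau$. Here $n$ is a unit vector, $\xi$ is a constant trace-free matrix and $\tau\perp n$. In this half-space, $z$ is the solution with $e^{-c|y|}z\in H^1_0$, where $(2+\kappa)c^2=\eta^2/2$. Call the resulting density $W^\flat$, and put
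\begin{equation}\label{Q}
\cQ_{H,\kappa,\eta}(n,\xi,g,\tau)=\E\int_{B(0,2L)}\frac{W^\flat(y)}{j(y\cdot n)}\,dy ,
\end{equation}
where $j(t)$ is the volume of a $(d-1)$-dimensional ball of radius $(4L^2-t^2)^{1/2}$.

\begin{lemma}\label{blowup}
The function $\cQ_{H,\kappa,\eta}$ is well defined and continuous. It is linear in $(\xi,g)$ and linear in $\tau$, and
$$
\lim_{\e\to0}\frac1\e\,\E\int_\Omega W=\int_{\partial\Omega}\cQ_{H,\kappa,\eta}(n,\nabla u_0,g,\partial_nv_0)\,dS .
$$
\end{lemma}

\begin{proof}
Let $j_\e(x')$ be $\e^{1-d}$ times the area of $\partial\Omega\cap B(x',2L\e)$. By Fubini's theorem,
\begin{equation}\label{fubini}
\frac1\e\,\E\int_\Omega W=\int_{\partial\Omega}\E\int_{B(0,2L)}\frac{W(x+\e y)}{j_\e(x+\e y)}\,dy\,dS(x).
\end{equation}
On $\Omega_{L\e}$ the function $j_\e$ is bounded below by a positive constant.

Fix $x\in\partial\Omega$ and write $n=n(x)$. The function $\hat z_\e(y)=\e^{-1}z(x+\e y)$ solves (\ref{penal}) at unit scale in $(\Omega-x)/\e$, for the configuration $\cP-x/\e$. All random fields in (\ref{principal}) are stationary. So we may replace this configuration by $\cP$ under the expectation.

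Let $\omega=e^{-c|y|}$ and extend $\hat z_\e$ by zero. Test with $\omega^2\hat z_\e$ and use (\ref{conj}). By the choice of $c$, the last term in (\ref{conj}) is absorbed by the zero-order term, and
\begin{equation}\label{expw}
\|\omega\hat z_\e\|_{H^1(\R^d)}\le C_{\kappa,\eta}\|\omega Y_H\|_{L^2(\R^d)} .
\end{equation}
The right side has a finite second moment. In the half-space, the same computation proves uniqueness, and it proves existence by truncation of the data. Thus (\ref{Q}) is well defined, and its linearity is clear.

As $\e\to0$, we have $\delta(x+\e y)/\e\to y\cdot n$ in $C^1_{\rm loc}$ and $j_\e(x+\e y)\to j(y\cdot n)$. Moreover, locally uniformly in $y$,
$$
\xi(x+\e y)\to\nabla u_0(x),\qquad \xi'(x+\e y)\to\tau\otimes n,\qquad \e^{-1}v_0(x+\e y)\to(y\cdot n)\tau,
$$
where $\tau=\partial_nv_0(x)$. Almost surely, no point of $\cP$ lies on the hyperplane $\{y\cdot n=h+1\}$. Hence, on any bounded set, the retained spheres agree with those of the half-space for small $\e$. It follows that all rescaled fields in (\ref{W}), other than $\nabla z$, converge strongly in $L^2_{\rm loc}$ to their half-space versions.

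By (\ref{expw}), any weak $H^1_{\rm loc}$ limit of $\hat z_\e$ lies in the weighted class, vanishes for $y\cdot n<0$, and solves the half-space problem. By uniqueness, the whole family converges weakly. Since $W$ is affine in $\nabla z$, the innermost integral in (\ref{fubini}) converges almost surely to the integral in (\ref{Q}). It is bounded by a constant times $\|\omega Y_H\|^2_{L^2(\R^d)}$, uniformly in $x$ and $\e$. Dominated convergence gives the stated limit. The same argument, applied to a convergent sequence of half-spaces and data, proves continuity.
\end{proof}

\begin{prop}\label{approx}
For smooth $G$ with $\|v_0\|_{C^2(\overline\Omega)}\le1$,
$$
\limsup_{\e\to0}\Big|\frac1\e\int_\Omega G\cdot(\E u_\e-u_0)-\int_{\partial\Omega}\cQ_{H,\kappa,\eta}(n,\nabla u_0,g,\partial_nv_0)\,dS\Big|\le\Theta,
$$
where $\Theta=CH^{-\alpha_0/2}+C_H\kappa^{-1/2}+C_{H,\kappa}\eta^{\alpha_\kappa/2}$.
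\end{prop}

\begin{proof}
Lemma \ref{far} gives the first term of $\Theta$. Apply Lemma \ref{near} to $u^{\rm I}$. By (\ref{primal}), (\ref{dualsize}) and (\ref{step1}), replacing $\cB$ by $\cB_{\kappa,0}$ gives the second term. By (\ref{pointwise}), replacing $\cR,\cR'$ by $\cR_0,\cR_0'$ in $\cB_{\kappa,0}$ changes the expectation by at most $C_{H,\kappa}\e^{3/2}$. Since $\E Z^2\le C_H\e$, the estimate (\ref{step2}) gives the third term. We conclude by (\ref{W}) and Lemma \ref{blowup}.
\end{proof}

\section{The wall law}

The error $\Theta$ tends to zero if we let $\eta\to0$, then $\kappa\to\infty$, and then $H\to\infty$. To see that $\cQ_{H,\kappa,\eta}$ has a limit, we use a container with a flat face.

Fix a smooth bounded domain whose intersection with $B(0,2)$ is $B(0,2)\cap\{x_d>0\}$. Rotate it so that the flat face has inward normal $n$, and call the result $\Omega^n$. Let $\zeta\in C_0^\infty(B(0,1))$ be radial, with integral one over a hyperplane through the origin. With $t=x\cdot n$ and $\tau\perp n$, set
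\begin{equation}\label{facet}
u_0=\xi x,\qquad v_0=\dv\big(\tfrac12t^2\zeta\,(\tau\otimes n-n\otimes\tau)\big)=t\zeta\tau+O(t^2).
\end{equation}
These fields are divergence-free. They correspond to $F=0$, $f=\xi x$, $G=-\dv(2\bar BDv_0)$ and $q_0=0$. On $\partial\Omega^n$ we have $v_0=0$ and $\partial_nv_0=\zeta\tau$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For the data (\ref{facet}), the surface integral in Proposition \ref{approx} equals $\cQ_{H,\kappa,\eta}(n,\xi,g,\tau)$. Since $\Theta$ can be made arbitrarily small, the limit
\begin{equation}\label{Qlimit}
\cQ(n,\xi,g,\tau)=\lim_{\e\to0}\frac1\e\int_{\Omega^n}G\cdot(\E u_\e-u_0)
\end{equation}
exists. Moreover, $|\cQ-\cQ_{H,\kappa,\eta}|\le C\Theta$ for all $n$ and all $|\xi|,|g|,|\tau|\le1$, where $\Theta$ is formed with the constants of the fixed domain. So $\cQ$ is continuous, linear in $(\xi,g)$ and linear in $\tau$. If $\xi$ is skew-symmetric and $g=0$, then $u_\e=u_0$ and $\cQ=0$. We may therefore define $M$ and $N$ by
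\begin{equation}\label{MN}
A(n)\tau\cdot\big(M(n)\xi^s+N(n)g\big)=\cQ(n,\xi,g,\tau)\qquad\text{for all }\tau\perp n .
\end{equation}

Now let $\Omega$ be arbitrary and put $y_\e=\e^{-1}(\E u_\e-u_0)$. Pass to the iterated limit in Proposition \ref{approx}. By (\ref{MN}) and (\ref{veryweak}), $\int G\cdot y_\e\to\int G\cdot u_1$ for every smooth $G$. By Proposition \ref{rate}, $y_\e$ is bounded in $L^2(\Omega)$. Hence $G_\e=y_\e-u_1$ tends to zero weakly in $L^2(\Omega)$, and so strongly in $H^{-1}(\Omega)$. Applying Proposition \ref{rate} with $G=G_\e$, we find
$$
\|G_\e\|^2=\int_\Omega G_\e\cdot y_\e-\int_\Omega G_\e\cdot u_1\to0 .
$$
This is (\ref{expansion}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{settle}}]
Here $u_0=0$, and we take $H=1$. Write
$$
u_\e=V-\cE+(u^{\rm I}-V)+(u^{\rm II}+\cE).
$$
The last two terms lie in $H^1_0$. By Lemma \ref{energy} with $\alpha=0$, (\ref{primal}) and (\ref{gradE}), their $H^1$ norms tend to zero in mean square. So does $\|\nabla\cE\|$. The same holds for $\|V\|$ and $\|\cE\|$ by (\ref{growth}), and for $\|\nabla V-(\nabla U)^\e\|$ because $\nabla V=(\nabla U)^\e$ outside $\Omega_{L\e}$. Therefore
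\begin{equation}\label{strong}
\E\|u_\e\|^2+\E\|\nabla u_\e-(\nabla U_g)^\e\|^2\to0 .
\end{equation}
Let $\varphi\in C_0^\infty(\Omega)$ and $g'\in\R^d$. For small $\e$, (\ref{H3}) gives
$$
\frac1\e\int_\Omega(1_{\cI_\e}-\phi)\,\varphi\,g'\cdot u_\e=\int_\Omega T_{g'}^\e:\nabla(\varphi u_\e).
$$
By (\ref{strong}), the expectation of the right side tends to $\E[T_{g'}:\nabla U_g]\int\varphi$. By (\ref{H3}) and (\ref{K}), this equals $\phi\,g'\cdot Kg\int\varphi$. Since $\e^{-1}\E u_\e\to u_1$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thick}}]
We use (\ref{facet}) and (\ref{Qlimit}) with $H=1$ and $|\tau|=1$. In this proof $C$ is independent of $h$, while $O_h(\cdot)$ may depend on $h$. By Lemma \ref{far}, the contribution of $u^{\rm II}$ to $\cQ$ is at most $Ch|g|$.

For $u^{\rm I}$ we use a dual approximation adapted to the particle-free layer $\Omega_{h\e}$. Put
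$$
\tau_1=A(n)\tau,\qquad \sigma_0=2\bar B(\tau\otimes n),\qquad c_0=n\cdot\sigma_0n,
$$
and define
$$
V''=V'+\min(t,h\e)\,\zeta\,(\tau_1-\tau),\qquad
\mu''=\begin{cases}c_0\zeta I&\text{in }\Omega_{h\e},\\ \mu'&\text{elsewhere.}\end{cases}
$$
In $\Omega_{h\e}$ these fields are deterministic, and
$$
\nabla V''=\zeta\,\tau_1\otimes n+O_h(\e),\qquad \Sigma'-2DV''-\mu''=\zeta\sigma_1+O_h(\e),
$$
where $\sigma_1=\sigma_0-\tau_1\otimes n-n\otimes\tau_1-c_0I$. In particular $\Pi_\e\nabla V''=O_h(\e)$ there. The definition of $A(n)$ gives $\sigma_1n=0$. So we may integrate by parts without boundary terms:
$$
\Big|\int_{\Omega_{h\e}}\zeta\sigma_1:\nabla\psi\Big|=\Big|\int_{\Omega_{h\e}}\psi\cdot\sigma_1\nabla\zeta\Big|=O_h(\e^{3/2})\|\nabla\psi\|,\qquad\psi\in H^1_0 .
$$
Outside $\Omega_{h\e}$ we have $\nabla(V''-V')=O_h(\e)$. The strip $S=\Omega_{L\e}\setminus\Omega_{h\e}$ has measure at most $C\e$. By (\ref{pointwise}), the residual $\cR''$ of $(V'',\mu'')$ thus satisfies $\E\tn{\cR''}_0^2\le C\e+O_h(\e^2)$. Together with (\ref{Bbound}) and (\ref{primal}), this gives
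$$
\limsup_{\e\to0}\e^{-1}\E|\cB(\cR,\cR'')|\le C\big(h^{1/2}|\xi|+h^{3/2}|g|\big).
$$

It remains to compute the mean of $\Lambda(V'')-\int\mu'':\gamma$ in (\ref{dual}). Since $\xi$ is constant, $r$, $\gamma$ and $k$ vanish outside $\Omega_{L\e}$. On $S$ we have $|\nabla V''|+|\mu''|\le CY^\e$ and $|V''|\le C\e(h+Y^\e)$ for small $\e$. So $S$ contributes at most $C\e(|\xi|+h|g|)$. In $\Omega_{h\e}$ we have
$$
\gamma=0,\qquad \E k=-\phi g,\qquad |\E r-2(\bar B\xi-\xi^s)|\le C|g|,\qquad V''=t\zeta\tau_1+O_h(\e^2).
$$
Integrating over $0<t<h\e$ and collecting the estimates, we obtain
$$
\Big|\cQ-\tau_1\cdot\Big(2h(\bar B\xi-\xi^s)n-\tfrac12\phi h^2g\Big)\Big|\le C\big(h^{1/2}|\xi|+h^{3/2}|g|\big).
$$
In view of (\ref{MN}), this proves (\ref{asym}).

Finally, suppose that the law of $\cP$ is invariant under $O(d)$. Then $\bar B$ commutes with the irreducible action of $O(d)$ on trace-free symmetric matrices. Being symmetric, it is a scalar. The limit (\ref{Qlimit}) does not depend on the choice of $\Omega^n$, so $M$ and $N$ are equivariant under $O(d)$. Invariance under the map $2n\otimes n-I$ shows that $M(n)E$ depends only on $P_nEn$ and that $N(n)g$ depends only on $P_ng$. Invariance under the orthogonal group of $n^\perp$ shows that both dependences are scalar, and equivariance shows that the scalars are independent of $n$. The asymptotics of $\lambda$ and $\beta$ now follow from (\ref{asym}).
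\end{proof}

\end{document}
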